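\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\lead}{lt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\En}{En}

\begin{document}
\title{Knowing When to Stop Computing Milnor Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
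\maketitle

\begin{abstract}
We bound the length of the first non-vanishing Milnor invariant of a link: for a
diagram with $c$ crossings it is at most $2^{2^{O(c)}}$. More generally, if a group
with a presentation of length $n$ has the lower central quotients of a free group up
to class $2^{2^{O(n)}}$, then it has them in every class.

The obstacle is that the relators must be read in a completion of the free group,
where their Fox derivatives have infinitely many terms. We replace the count of terms
by the degree of a Dieudonn\'e determinant, twisted at random along the derived series.

As an application, the vanishing of all Milnor invariants, only recently shown to be
decidable, can be decided in elementary time.
\end{abstract}

\section{Introduction}

\emph{Milnor's $\bar\mu$-invariants} \cite{Milnor} are the higher linking numbers of a
link in $S^3$. There are finitely many of each length $q\ge2$, repeated indices being
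allowed, and each can be computed from a diagram. They compare the group $G$ of the
link with the free group $F$ on its components. Writing $\gamma_q$ for the lower
central series, all invariants of length at most $q$ vanish if and only if
\begin{equation}\label{eq:milnor}
G/\gamma_{q+1}G\;\cong\;F/\gamma_{q+1}F
\end{equation}
(see \cite{Milnor} and \cite[Section 2]{CM}). Suppose that we compute the invariants
length after length and keep finding zero. When may we stop?

Until recently it was not known that one could ever stop. In 2026, Baumslag's parafree
conjecture was proved by Tursunbaev and Ignatev \cite{TI} and by Ionin, Ivanov,
Kuzminskiy and Mikhailov \cite{IIKM}. The latter authors deduce that all Milnor
invariants of a link vanish exactly when it is concordant to a sublink of a homology
boundary link, and that this condition is decidable \cite[Theorem F]{IIKM}. Their
algorithm rests on the existence of a finite certificate of vanishing. Their theorem
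gives no bound on its size, and we know of no earlier explicit bound, even a primitive
recursive one, on the length of the first non-vanishing invariant. Here we give an
elementary bound, by an argument which does not use \cite{IIKM,TI}.

\begin{theorem*}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item If a link has a diagram with $c$ crossings and its Milnor invariants of length
at most $2^{2^{Cc}}$ vanish, then all its Milnor invariants vanish.
\item If a group $G$ has a presentation of length $n$, and \eqref{eq:milnor} holds for
a free group $F$ and $q=2^{2^{Cn}}$, then it holds for all $q$.
\end{enumerate}
Both conclusions can be decided in triply exponential time.
\end{theorem*}

The length of a presentation is the number of generators plus the total length of the
relators. For finite quotients in place of nilpotent ones there is no computable
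bound, since it is undecidable whether a finitely presented group has a non-trivial
finite quotient \cite{BW}.

For a \emph{word} in a free group, the depth in the lower central series is bounded by
the length \cite{Fox,MP}; see also \cite{ET}. But the arcs of a link diagram need not
be words in a chosen set of meridians. They are solutions of a system of equations, as
in Levine's algebraic closure \cite{Levine}, and their Fox derivatives are entries of
the \emph{inverse} of a matrix. Our main step bounds the order to which such an entry
can vanish along the derived series. Degrees of Dieudonn\'e determinants over solvable
quotients go back to Cochran \cite{Cochran} and Harvey \cite{Harvey}, and our use of
their polynomiality in one variable at a time is close to Kielak's work on Newton
polytopes \cite{Kielak}. What we add is a family of twists under which the degree grows
linearly with the number of levels, while its trivial upper bound grows only like the
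square root.

\paragraph{Outline.}
Section \ref{sec:prelim} sets up systems and their derivatives. Section
\ref{sec:towards} explains the difficulty on examples. Section \ref{sec:lead}
introduces \emph{reductions} and \emph{twists}. Section \ref{sec:bound} proves the
bound for systems, and Section \ref{sec:epilogue} deduces the theorem above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and classical facts}

A \emph{lattice} is a free abelian group $L$ of finite rank, written multiplicatively
inside $\Q[L]$. For $0\ne P\in\Q[L]$, we write $\ord P$ for the order of vanishing of
this Laurent polynomial at $(1,\dots,1)$. It is preserved by injective maps of
lattices. For a homomorphism $\chi:L\to\Q$, we write $\deg_\chi P$ for the maximum of
$\chi$ on the support of $P$. The same notation is used when the coefficients lie in
another ring.

The group algebra $R$ of a bi-orderable solvable group is an Ore domain. Its skew
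field of fractions $\Frac R$ embeds in the skew field of Malcev--Neumann series
\cite{Cohn}. A square matrix $M$ over $R$ is \emph{non-singular} if it is invertible
over $\Frac R$. It is then a product of elementary matrices and of one matrix
$\diag(1,\dots,1,a)$. The class of $a$ modulo commutators is the Dieudonn\'e
determinant $\Det M$. We often write $\Det M$ for a representative.

We use one result on amenable groups, due to Weiss \cite{Weiss}; see also
\cite[Section 5]{DS}.

\begin{proposition}[Weiss]\label{prop:weiss}
Let $G$ be a finitely generated, residually finite, amenable group, let
$Y\subseteq G$ be finite and let $\eta>0$. There are a normal subgroup $U$ of finite
index with $U\cap Y\subseteq\{1\}$, and a transversal $\Phi$ of $U$, such that
$\gamma Y\subseteq\Phi$ for all but at most $\eta|\Phi|$ elements $\gamma\in\Phi$.
\end{proposition}

\subsection{Systems and derivatives}

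\begin{definition}
A \textbf{system} consists of a set $E$ of $n$ generators, a subset $X\subseteq E$ of
size $h\ge1$, and $n-h$ relations $e_1e_2=e_3$ with $e_1,e_2,e_3\in E$, such that the
vectors $e_1+e_2-e_3$ together with $X$ form a basis of $\Q^E$.
\end{definition}

The following is standard, in the spirit of \cite{Stallings,Levine}.

\begin{lemma}\label{lem:solve}
Let $\mathfrak n$ be a nilpotent Lie algebra over $\Q$, or an inverse limit of such.
Every map $X\to\exp\mathfrak n$ extends uniquely to a solution $E\to\exp\mathfrak n$
of the system.
\end{lemma}
\begin{proof}
Lifting a solution through a central extension amounts to solving a linear system,
whose matrix is invertible by definition.
\end{proof}

We fix a system until the end of Section \ref{sec:bound}. Let $\ff$ be the free Lie
algebra over $\Q$ on letters $\xi_x$, $x\in X$, graded by \emph{weight}, each letter
having weight $1$. Completions, marked by a hat, are taken with respect to weight. Let
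$\Lambda=\Q\langle\!\langle\xi_x\rangle\!\rangle$ be the completed enveloping algebra,
with augmentation $\varepsilon$. We identify $E$ with the solution extending
$x\mapsto\exp\xi_x$, and write $H\le\exp\widehat\ff$ for the group it generates. The
\textbf{depth} of $1\ne f\in H$ is the least weight occurring in $f-1$. Our goal is to
bound the depth of the non-trivial elements of $E$.

Let $\ff=\ff^{(0)}\supseteq\ff^{(1)}\supseteq\cdots$ be the derived series. Write
$\Lambda_j$ for the completed enveloping algebra of $\ff/\ff^{(j)}$, which is a domain,
and $H_j$ for the image of $H$ in it. Put
\[
\fa_j=\ff^{(j)}/\ff^{(j+1)},\qquad
A_j=\ker(H_{j+1}\to H_j)\le\exp\widehat\fa_j .
\]
The group $H_j$ is finitely generated, solvable and residually torsion-free nilpotent,
hence bi-orderable and residually finite. Distinct group-like elements are linearly
independent, so $\Q[H_j]\subseteq\Lambda_j$.

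The Fox derivatives \cite{Fox} of $a\in\Lambda$ are defined by
$a=\varepsilon(a)+\sum_x(\partial_xa)(x-1)$. They satisfy
$\partial_x(ab)=(\partial_xa)\varepsilon(b)+a\,\partial_xb$, and lower weights by at
most one. The Magnus embedding for Lie algebras \cite{Shmelkin} is the exact sequence
\begin{equation}\label{eq:magnus}
0\longrightarrow\widehat\fa_j\stackrel{\partial}{\longrightarrow}\Lambda_j^X
\longrightarrow\Lambda_j,
\end{equation}
whose last map is $(g_x)\mapsto\sum_xg_x(x-1)$. It is usually stated with $\xi_x$ in
place of $x-1$. That version is graded, so it can be completed, and $x-1$ is $\xi_x$
times a unit. We call the elements of the kernel of the last map \emph{cycles}.
Three consequences will be used:
\begin{itemize}
\item $\partial_x$ induces a map $\Lambda_{j+1}\to\Lambda_j$;
\item $\partial\exp y=\partial y$ for $y\in\widehat\fa_j$, so
$\partial:A_j\to\Lambda_j^X$ is an injective homomorphism;
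\item every cycle in $\Lambda_{j+1}^X$ has image zero in $\Lambda_j^X$.
\end{itemize}

Finally, let $J$ be the $n\times n$ matrix over $\Z[H]$ with a row
$\mathbf e_1+e_1\mathbf e_2-\mathbf e_3$ for each relation and a row $\mathbf x$ for
each $x\in X$, bold letters denoting unit vectors. Since $\varepsilon(J)$ is
invertible, $J$ is invertible over $\Lambda$. Differentiating the relations gives
\begin{equation}\label{eq:jac}
\partial_xe=(J^{-1})_{e,x}\qquad(e\in E,\ x\in X).
\end{equation}

\section{Towards an Effective Bound}\label{sec:towards}

The bound that we are looking for cannot be polynomial.

\begin{example}\label{ex:fib}
For $m\ge3$, take generators $w_1,\dots,w_m$, with relations $w_{i+2}=[w_{i+1},w_i]$
and $w_m=1$. Linearly independent elements of a free Lie algebra do not commute, so as
a word in $w_1,w_2$, the element $w_m$ has depth the $m$-th Fibonacci number. This is
the first $q$ for which \eqref{eq:milnor} fails, while the presentation has length
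$O(m)$.
\end{example}

If $f$ lies deep in the derived series, then $\partial f$ is a cycle. We shall see that
this forces it to vanish once at every level, much like a product
$(1-t_1)\cdots(1-t_k)$. For a word we could now count terms, using the lemma of Haj\'os
\cite{Hajos}: in characteristic zero, a non-zero Laurent polynomial in $u$ divisible by
$(u-1)^m$ has more than $m$ terms. For \eqref{eq:jac} we would like to do the same with
the numerator in Cramer's rule. But a Dieudonn\'e determinant has no expansion as a sum
over permutations, and clearing denominators in an Ore domain gives no useful control
on supports.

Degrees do survive in the non-commutative setting. The next example shows how they can
replace the number of terms.

\begin{example}\label{ex:toy}
Let $N$ be an $s\times s$ matrix whose entries are linear combinations of $n$ Laurent
monomials in commuting variables $t_1,\dots,t_k$, with exponents bounded by $b$.
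Suppose that $\det N$ is non-zero and divisible by $\prod_j(1-t_j)$. Give each $t_j$
the degree $\pm1$, independently at random. The expected degree of $\det N$ is at least
$k/2$. The expected largest degree of the $n$ monomials is at most $b\sqrt{nk}$. Hence
$k\le4nb^2s^2$.
\end{example}

We need, for each level of the derived series, commuting variables to play the part of
$t_j$, with a bound $b$ which does not depend on the level. They will come from
cocycles on finite covers.

\section{Reductions and twists}\label{sec:lead}

\subsection{Reductions}

We shall take leading terms in several senses, so we record their common properties.

\begin{definition}
A \textbf{reduction} from a domain $R$ to a domain $\bar R$ is a pair of multiplicative
maps, $v$ from $R\setminus0$ to a bi-ordered group and
$\lead:R\setminus0\to\bar R\setminus0$, with the following property. For every
$\alpha$, the set $\{0\}\cup\{a:v(a)\ge\alpha\}$ is an additive subgroup, and the map on
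it which sends $a$ to $\lead a$ if $v(a)=\alpha$, and to $0$ otherwise, is additive.
\end{definition}

Taking the first coefficient of an element of the algebra of a bi-ordered group is an
example. Reductions compose, the values being ordered lexicographically. A reduction
between Ore domains extends to their skew fields of fractions, by taking common
denominators. It also extends to Laurent polynomials in a central variable, by
\begin{equation}\label{eq:gauss}
v\Big(\sum_ia_iu^i\Big)=\min_iv(a_i),\qquad
\lead\Big(\sum_ia_iu^i\Big)=\sum_{i\in I}\lead(a_i)u^i,
\end{equation}
where $I$ is the set of indices achieving the minimum. We make these extensions without
comment. The \emph{leading matrix} of a matrix $M$ is obtained by replacing the entries
of least value by their leading terms, and the others by zero.

\begin{lemma}\label{lem:leadmat}
Consider a reduction between Ore domains, and a $d\times d$ matrix $M$ whose entries
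have least value $\alpha$. If the leading matrix $\bar M$ is non-singular, then so is
$M$, and $\Det M$ has a representative of value $\alpha^d$ whose leading term
represents $\Det\bar M$.
\end{lemma}
\begin{proof}
Divide $M$ by an entry of value $\alpha$. The entries now lie in the ring of fractions
of value at least $1$, on which passing to the leading matrix is a ring homomorphism.
Gaussian elimination can therefore be carried out with pivots of value $1$, and it maps
to Gaussian elimination of the leading matrix.
\end{proof}

\begin{lemma}\label{lem:onevar}
Let $R$ be an Ore domain and $M$ a non-singular matrix over $R[u^{\pm1}]$, with $u$
central. Then $\Det M$ is represented by a Laurent polynomial $\sum a_iu^i$ with
$a_i\in\Frac R$. Its leading term under a reduction of $R$ is again a Laurent
polynomial. Under successive reductions, its degree in $u$ can only decrease, and its
order at $u=0$ can only increase.
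\end{lemma}
\begin{proof}
Euclidean division in $(\Frac R)[u]$ makes $M$ triangular by row operations. The rest
is \eqref{eq:gauss}.
\end{proof}

\subsection{Leading terms along the derived series}

Differentiating more than once will create new copies of our groups. So we work with
products
\[
\Gamma=H_{k_1}\times\cdots\times H_{k_m},\qquad k=k_m,
\]
and call $H_k$ the \emph{last factor}. We write $\Lambda_\Gamma\supseteq\Q[\Gamma]$ for
the completed tensor product of the $\Lambda_{k_i}$.

A \emph{step} $\Gamma\to\bar\Gamma$ replaces one factor $H_{j+1}$ by $H_j$. Fix an
ordered homogeneous basis of $\fa_j$. Order the commutative monomials in this basis by
number of factors, then by weight, then lexicographically. This is a well-order,
compatible with products. By the Poincar\'e--Birkhoff--Witt theorem, every
$a\in\Lambda_\Gamma$ is uniquely
\[
a=\sum_\mu\mu\,\widetilde{a_\mu},\qquad a_\mu\in\Lambda_{\bar\Gamma},
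\]
where the tilde is a graded linear section, acting on the factor concerned. For
$a\ne0$, let $\nu(a)$ be the least $\mu$ with $a_\mu\ne0$, and let
$\lead a=a_{\nu(a)}$.

\begin{lemma}\label{lem:step}
The pair $(\nu,\lead)$ is a reduction from $\Lambda_\Gamma$ to $\Lambda_{\bar\Gamma}$,
and from $\Q[\Gamma]$ to $\Q[\bar\Gamma]$. If $a=\sum_\gamma a_\gamma\gamma$, with
$a_\gamma\in\Q[A_j]$ and $\gamma$ in a transversal of $A_j$, then
\begin{equation}\label{eq:cosets}
\nu(a)=\min_\gamma\nu(a_\gamma),\qquad
\lead a=\sum_{\nu(a_\gamma)=\nu(a)}\lead(a_\gamma)\,\bar\gamma .
\end{equation}
Here $\lead(a_\gamma)\in\Q$, and $\nu(a_\gamma)$ has $\ord a_\gamma$ factors.
\end{lemma}
\begin{proof}
If $y$ is a homogeneous Lie element, then $y\mu-\mu y$ is a combination of monomials
with as many factors as $\mu$ and of greater weight. The section is multiplicative
modulo the closed ideal generated by $\fa_j$. So the product of $\mu\tilde a$ and
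$\mu'\tilde a'$ is $\mu\mu'\widetilde{aa'}$ up to larger monomials. As
$\Lambda_{\bar\Gamma}$ is a domain, we have a reduction.

Each $a_\gamma$ is a power series in the basis of $\fa_j$, and the $\bar\gamma$ are
linearly independent, which gives \eqref{eq:cosets}. Finally, the logarithms of a basis
of a lattice in $A_j$ are linearly independent in $\widehat\fa_j$, so the least number
of factors in $a_\gamma$ is its order of vanishing.
\end{proof}

We always perform the steps in the same order: the first factor is brought down to the
trivial group $H_0$, then the second, and so on. For $0\le j\le k$, we write
$a^{[j]}\in\Lambda_j$ for the leading term obtained once only $H_j$ remains of the last
factor. For $j<k$ we put
\[
r_j(a)=\text{number of factors of }\nu(a^{[j+1]}),\qquad
\omega_j(a)=\wt\nu(a^{[j+1]}),\qquad \omega(a)=\sum_{j<k}\omega_j(a).
\]
These are additive on products, so they are defined on Dieudonn\'e determinants over
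$\Q[\Gamma]$. Since the expansions are graded, $a^{[k]}$ has a non-zero component of
weight $\omega(a)$.

\begin{definition}
A matrix over $\Q[\Gamma]$ is \textbf{linear} if every group element occurring in it
has last coordinate $1$ or the image of an element of $E$. An element of
$\Lambda_\Gamma$ has \textbf{size} at most $s$ if it is an entry of $B^{-1}$, for a
linear square matrix $B$ of dimension at most $s$ with $\varepsilon(B)$ invertible.
\end{definition}

By \eqref{eq:jac}, each $\partial_xe\in\Lambda_k$ has size at most $n$.

\subsection{Twists}

\begin{definition}
A representation $\rho$ of $H_j$ over $\Q[L]$, for a lattice $L$, is \textbf{monomial}
if its matrices are indexed by a finite set $Z$ of \emph{sites}, and for each $e\in E$
row $z$ of $\rho(e)$ has a single non-zero entry, which is an element
$\lambda(z,e)\in L$. A \textbf{twist of level $j$} is such a $\rho$ together with a
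homomorphism $\chi:L\to\Q$. Its \textbf{energy} is
\[
\En(\rho,\chi)=\frac1{|Z|}\sum_{z\in Z}\sum_{e\in E}\chi(\lambda(z,e))^2 .
\]
\end{definition}

A twist of level $j$ is also one of level $j+1$. For $j\le k$ we regard $\rho$ as a
representation of $\Gamma$ through the last factor. We write $a\mapsto a^\rho$ for the
ring homomorphism given by $\gamma\mapsto\rho(\gamma)\gamma$, from $\Q[\Gamma]$ to the
$Z\times Z$ matrices over $\Q[L][\Gamma]$. It applies entrywise to matrices.

\begin{lemma}\label{lem:twist}
Let $\rho$ have level $j\le k$. For $a\ne0$, the matrix $a^\rho$ is non-singular, and its
leading matrix for the reduction to $\Q[L][H_j]$ is $(a^{[j]})^\rho$. If $N$ is
non-singular and $\Det N=aq^{-1}$, then $N^\rho$ is non-singular and
$\Det N^\rho=\Det a^\rho\,(\Det q^\rho)^{-1}$. If $j<k$, then
$r_j(\Det N^\rho)=|Z|\,r_j(\Det N)$.
\end{lemma}
\begin{proof}
For a bi-order on $\Gamma$, the leading matrix of $a^\rho$ is a non-zero multiple of
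some $\rho(\gamma)$. So $a^\rho$ is non-singular by Lemma \ref{lem:leadmat}, and the
homomorphism extends to $\Frac\Q[\Gamma]$. It sends elementary matrices to matrices of
determinant $1$, which gives the formula for $\Det N^\rho$. In every step down to
$H_j$, the representation $\rho$ is constant on the cosets appearing in
\eqref{eq:cosets}. So the least value of the entries of $a^\rho$ is the value of $a$,
and the leading matrix is $(a^{[j]})^\rho$. Lemma \ref{lem:leadmat} gives the last
claim.
\end{proof}

The same holds if the coefficients of $a$ and $N$ are themselves Laurent polynomials.
Given a non-singular matrix $N$ and a twist, we define
\[
D_i(\rho,\chi)=\frac1{|Z|}\deg_\chi\,(\Det N^\rho)^{[i]}\qquad(0\le i\le k).
\]

\begin{lemma}\label{lem:mono}
If $N$ is a non-singular linear $s\times s$ matrix, then for every twist of level at
most $k$,
\[
D_0(\rho,\chi)\le D_1(\rho,\chi)\le\dots\le D_k(\rho,\chi)\le s\sqrt{\En(\rho,\chi)}.
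\]
\end{lemma}
\begin{proof}
We may assume $\chi\ne0$ and write $L=\ker\chi\times u^\Z$, with $\chi(u)>0$. By Lemma
\ref{lem:onevar}, the $D_i$ increase with $i$ and are at most
$\deg_\chi(\Det N^\rho)/|Z|$. By Gaussian elimination over the valuation ring of
$-\deg_\chi$, the degree of a determinant is at most the sum of the largest degrees in
its rows. As $N$ is linear, each of the $s$ rows of $N^\rho$ at the site $z$ has degree
at most $(\sum_e\chi(\lambda(z,e))^2)^{1/2}$. We conclude by Cauchy--Schwarz.
\end{proof}

\section{Bounding the depth}\label{sec:bound}

Throughout this section we put $\Theta=n\,9^n$.

\subsection{Flags and random degrees}

We begin with the commutative part of the argument. A \emph{flag} on a lattice $L$ is a
chain $1=L_0\subset L_1\subset\dots\subset L_p=L$ with infinite cyclic quotients. Let
$u_i$ generate $L_i$ modulo $L_{i-1}$. An index $i$ is a \emph{jump} of a subgroup $S$
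if $S\cap L_i\ne S\cap L_{i-1}$. Homomorphisms $\beta_i:L\to\Q$ are \emph{adapted} if
$\beta_i$ vanishes on $L_{i-1}$ for each $i$.

For $0\ne P\in\Q[L]$, write $P=(u_1-1)^{m_1}P'$ with $m_1$ maximal, and let $P_1\ne0$ be
the image of $P'$ in $\Q[L/L_1]$. Continuing with $P_1$ defines exponents
$m_1(P),\dots,m_p(P)\ge0$. They are additive on products and zero on monomials.

\begin{lemma}\label{lem:flag}
Let $0\ne P\in\Q[L]$.
\begin{enumerate}
\item We have $\ord P\le\sum_im_i(P)$, and this sum is less than the number of terms of
$P$.
\item If $P\in\Q[S]$ and $i$ is not a jump of $S$, then $m_i(P)=0$.
\item If the $\beta_i$ are adapted, and $\chi=\sum_i\pm\beta_i$ with independent uniform
signs, then
\[
\mathbb E\deg_\chi P\;\ge\;\tfrac12\sum_im_i(P)\,|\beta_i(u_i)| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $p$. Over each point of the support of $P_1$, the part of $P$ in the
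corresponding coset of $L_1$ is non-zero and divisible by $(u_1-1)^{m_1}$. By Haj\'os's
lemma it has more than $m_1$ terms. Together with $\ord P\le m_1+\ord P_1$, this gives
(1). The support of $P_1$ lies in the image of $S$, and if $S\cap L_1=1$ then each part
has one term, so $m_1=0$. This gives (2).

For (3), fix all signs but the first, and choose a point of the support of $P_1$
maximizing $\sum_{i\ge2}\pm\beta_i$. Over it lie two points of the support of $P$, equal
if $m_1=0$, at which the values of $\beta_1$ differ by at least $m_1|\beta_1(u_1)|$. On
average over the first sign, the better of the two contributes at least half of this
difference.
\end{proof}

\subsection{Short cocycles}

Fix a level $j$, and a bi-order on $G=H_j$. Regard $(\gamma,e)\in G\times E$ as an edge
from $\gamma$ to $\gamma e$. A \textbf{cocycle} is a \emph{finitely supported} function
$b:G\times E\to\Q$ with
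\[
b(\gamma,e_1)+b(\gamma e_1,e_2)=b(\gamma,e_3)
\]
for all $\gamma\in G$ and all relations $e_1e_2=e_3$ of the system. The group $G$ acts
on cocycles by left translation. For a word $w$ in $E^{\pm1}$, let $b(\gamma,w)$ be the
signed sum of $b$ along the path $w$ starting at $\gamma$, and put
$\hat b_w=\sum_\gamma b(\gamma,w)\gamma^{-1}\in\Q[G]$.

We have $\hat b_{ww'}=\hat b_w+w\hat b_{w'}$, so $\hat b_w=\sum_ep_e(w)\hat b_e$, where
$p(w)\in\Q[G]^E$ is the row of Fox derivatives of the word $w$ with respect to $E$. The
cocycle condition says that the relation rows of $J$ kill the column $(\hat b_e)_e$.
Hence
\begin{equation}\label{eq:period}
\hat b_w=\sum_{x\in X}\big(p(w)J^{-1}\big)_x\,\hat b_x
\end{equation}
in any ring containing $\Q[G]$ over which $J$ is invertible. In $\Lambda_j$ the
coefficient is $\partial_xw$, by \eqref{eq:jac}. So $b(\gamma,w)$ depends only on the
image of $w$ in $H_{j+1}$, and $b$ is determined by its restriction to $G\times X$.

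We call the elements of $G\times X$ \emph{positions}, and order them lexicographically.
We write $\first(b)$ for the least position where $b$ is non-zero, with
$\first(0)=\infty$.

\begin{lemma}\label{lem:short}
For each $x\in X$ there are a cocycle $b_x$ and an integer-valued cocycle $b'_x$ with
\[
\first(b_x)=\first(b'_x)=(1,x)<\first(b_x-b'_x),\qquad\|b_x\|_2\le3^n .
\]
\end{lemma}
\begin{proof}
Let $\Phi$ run through a right F{\o}lner sequence of $G$. The integer cocycles supported
on $\Phi\times E$ are cut out of $\Z^{\Phi\times E}$ by at most $(n-h+o(1))|\Phi|$
equations, with integer coefficient vectors of norm at most $3$. So they form a
Euclidean lattice of rank at least $(h-o(1))|\Phi|$. Its covolume equals that of the
integer points of its orthogonal complement, so it is at most $3^{(n-h+o(1))|\Phi|}$ by
Hadamard's inequality.

Choose a basis in echelon form, that is, with distinct first positions. There are only
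$h|\Phi|$ positions available, so for each $x$ at least $(1-o(1))|\Phi|$ basis vectors
start in $\Phi\times\{x\}$. Subtract from each basis vector its orthogonal projection on
the span of those that start later. This changes neither its first position nor its
integer value there. So the resulting vectors have norm at least $1$, and the product of
their norms is the covolume. Hence one of those starting in $\Phi\times\{x\}$ has norm
at most $3^{n-h+o(1)}\le3^n$. Translate it, together with the basis vector it came from,
to $(1,x)$.
\end{proof}

The supports of these cocycles may be enormous. Only their norms will matter.

\begin{proposition}\label{prop:cover}
Let $S\le A_j$ be finitely generated and $\eta>0$. There are a monomial representation
$\sigma$ of $H_{j+1}$, with set of sites $Q$ and entries $\lambda'(z,e)$ in a lattice
$L'$, a flag on $L'$, and adapted homomorphisms $\beta_i$, such that:
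\begin{enumerate}
\item each $\alpha\in A_j$ acts by a diagonal matrix $\diag(\pi_z\alpha)_{z\in Q}$, and
each $\pi_z:A_j\to L'$ is injective on $S$;
\item $\sum_i\sum_{z,e}\beta_i(\lambda'(z,e))^2\le\Theta|Q|$;
\item for all but at most $\eta|Q|$ sites $z$, we have $|\beta_i(u_i)|\ge1$ at every
jump $i$ of $\pi_z(S)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Last positions.} Choose words representing a basis of $S$, and extend $p$ linearly
from them to $S\otimes\Q$. Since $b(\gamma,\cdot)$ and $\partial$ are additive on $A_j$,
formula \eqref{eq:period} holds for $\alpha\in S$, and
$(p(\alpha)J^{-1})_x=\partial_x\alpha$ in $\Lambda_j$.

The matrix $J$ has no kernel over $\Q[G]$, so it is invertible over $\Frac\Q[G]$. Expand
in Malcev--Neumann series with reverse well-ordered supports:
$(p(\alpha)J^{-1})_x=\sum_\delta t_\alpha(\delta,x)\,\delta$. Then \eqref{eq:period}
reads
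\[
b(\gamma,\alpha)=\sum_{(\delta,x)}t_\alpha(\delta,x)\,b(\gamma\delta,x).
\]
If $t_\alpha=0$, then after clearing denominators, $q\,p(\alpha)$ is a
$\Q[G]$-combination of the relation rows of $J$ for some $q\ne0$. Then
$q\,\partial\alpha=0$ in $\Lambda_j^X$, so $\alpha$ is trivial. Thus for non-trivial
$\alpha\in S$, the support of $t_\alpha$ has a largest position $\last(\alpha)$. These
positions form a finite set $\Pi$, since the $t_\alpha$ span a finite-dimensional space.
We obtain
\begin{equation}\label{eq:pair}
b(\gamma,\alpha)=0\ \text{ if }\first(b)>\gamma\last(\alpha),\qquad
b(\gamma,\alpha)\ne0\ \text{ if }\first(b)=\gamma\last(\alpha).
\end{equation}

\emph{The representation.} Let $Y\ni1$ be a finite subset of $G$ such that $Y\times E$
contains $\Pi$, the supports of all $b_x$ and $b'_x$, and the edges of the paths from
$1$ given by the chosen words. Proposition \ref{prop:weiss}, applied to $YYY^{-1}$,
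gives $U$ and $\Phi$. Put $Q=G/U$.

A cocycle $b$ defines a linear form $\bar b$ on $\Z^{Q\times E}$, by
$\bar b(z,e)=\sum_{\gamma\in z}b(\gamma,e)$. Let $L'$ be the quotient of
$\Z^{Q\times E}$ by the common kernel of all these forms. It is a lattice. Let
$\lambda'(z,e)$ be the class of $(z,e)$, and let $\sigma(e)$ have the entry
$\lambda'(z,e)$ in place $(z,ze)$. For a word $w$, the form $\bar b$ takes the value
$\sum_{\gamma\in z}b(\gamma,w)$ on the entry of $\sigma(w)$ in row $z$. So $\sigma$ is a
representation of $H_{j+1}$, in which $A_j$ acts diagonally.

Let $\alpha\in S$ be non-trivial, with $\last(\alpha)=(\delta,x)$, and let $\gamma\in z$.
Take $b=\gamma\delta\cdot b'_x$. Then $b(\gamma,\alpha)\ne0$ by \eqref{eq:pair}. If
$b(\gamma',\alpha)\ne0$, then $\gamma^{-1}\gamma'\in YYY^{-1}$, which for $\gamma'\in z$
forces $\gamma'=\gamma$. So $\bar b(\pi_z\alpha)\ne0$, and (1) follows.

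\emph{The flag.} Let $V$ be the space of cocycles supported on $\Phi\times E$. As $\Phi$
is a transversal, $b\mapsto\bar b$ is injective on $V$. For each position $\kappa$ which
is the first position of an element of $V$, let $K_\kappa^-\subset K_\kappa$ be the
subgroups of $L'$ killed by the elements of $V$ with $\first(b)\ge\kappa$ and with
$\first(b)>\kappa$ respectively. The quotient $K_\kappa/K_\kappa^-$ is infinite cyclic.
These subgroups form a chain from the annihilator of $V$ up to $L'$. We complete it to a
flag by choosing any flag on that annihilator.

Call $\kappa=(\gamma,x)$ \emph{good} if $\gamma\cdot b_x$ and $\gamma\cdot b'_x$ belong
to $V$. At the index $i$ of a good position, let $\beta_i$ be the form defined by
$\gamma\cdot b_x$. At all other indices let $\beta_i=0$. These homomorphisms are adapted.
There are at most $h|Q|$ good positions, each contributing at most $9^n$ to the sum in
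(2), which proves (2). At a good position, $\beta_i$ is non-zero on $K_\kappa$, and
agrees there with the integer-valued form defined by $\gamma\cdot b'_x$. So
$|\beta_i(u_i)|\ge1$.

Finally, all but at most $\eta|Q|$ sites $z$ are represented by some $\gamma$ with
$\gamma YY\subseteq\Phi$. For such a site, all positions in $\gamma\Pi$ are good, and
$\bar b(\pi_z\alpha)=b(\gamma,\alpha)$ for $b\in V$ and $\alpha\in S$. By
\eqref{eq:pair}, a non-trivial $\alpha$ has
$\pi_z\alpha\in K_\kappa\setminus K_\kappa^-$ for $\kappa=\gamma\last(\alpha)$. This
proves (3).
\end{proof}

\subsection{Climbing one level}

We can now carry out the plan of Example \ref{ex:toy}. Fix a non-singular linear
$s\times s$ matrix $N$ over $\Q[\Gamma]$.

\begin{lemma}\label{lem:climb}
Let $j<k$ and suppose that $r=r_j(\Det N)\ge1$. For every twist $(\rho,\chi)$ of level
$j$ there is a twist $(\rho^+,\chi^+)$ of level $j+1$ with
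\[
D_{j+1}(\rho^+,\chi^+)-\frac{\En(\rho^+,\chi^+)}{8\Theta}\;\ge\;
D_j(\rho,\chi)-\frac{\En(\rho,\chi)}{8\Theta}+\frac r8 .
\]
\end{lemma}
\begin{proof}
Let $\rho$ have $d$ sites and lattice $L$. Write $\Det N^\rho=aq^{-1}$ with
$a,q\in\Q[L][\Gamma]$. By Lemma \ref{lem:twist}, $r_j(a)-r_j(q)=dr$. Expand
\[
a^{[j+1]}=\sum_{\lambda,\gamma}\lambda\,a_{\lambda\gamma}\,\gamma,\qquad
a_{\lambda\gamma}\in\Q[A_j],
\]
where $\lambda\in L$ and $\gamma$ runs over a transversal of $A_j$ in $H_{j+1}$, and
likewise for $q$. By Lemma \ref{lem:step}, $r_j(a)=\min\ord a_{\lambda\gamma}$.

Order $L\times H_j$ lexicographically, using a group order on $L$ for which $\chi$ is
non-increasing, and a bi-order on $H_j$. Let $F_a$ be the first non-zero
$a_{\lambda\gamma}$, and define $F_q$ in the same way. Let $t$ be the number of terms of
$F_a$. Apply Proposition \ref{prop:cover} with $\eta=1/(2t)$, and with $S$ generated by
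the supports of all $a_{\lambda\gamma}$ and $q_{\lambda\gamma}$. We take
$\rho^+=\rho\otimes\sigma$, with lattice $L\times L'$, and put
$M=N^{\rho^+}=(N^\rho)^\sigma$.

By Lemma \ref{lem:twist}, the leading matrix of $a^\sigma$ at $H_{j+1}$ is
$(a^{[j+1]})^\sigma$. Its image modulo $A_j$ is
\[
M_a=\sum_{\lambda,\gamma}\lambda\,\diag(\pi_za_{\lambda\gamma})_{z\in Q}\,
\sigma(\gamma)\,\bar\gamma .
\]
As the $\pi_z$ are injective on $S$, each non-zero $a_{\lambda\gamma}$ contributes a
non-singular matrix over $\Q[L']$. By Lemma \ref{lem:leadmat} for the order on
$L\times H_j$, the matrix $M_a$ is non-singular. In particular it is non-zero, so it is
the leading matrix of $a^\sigma$ at $H_j$. The same holds for $q$. Therefore
\[
\Delta:=(\Det M)^{[j]}=\Det M_a\,(\Det M_q)^{-1},\qquad
\deg_\chi\Delta=d|Q|\,D_{j+1}(\rho,\chi).
\]
Reduce $\Delta$ once more, using the order on $L\times H_j$. We obtain a rational
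function $P\in\Q(L')$, which up to a sign and a monomial is
\begin{equation}\label{eq:P}
P=\prod_{z\in Q}\frac{\pi_zF_a}{\pi_zF_q}.
\end{equation}
We apply Lemma \ref{lem:onevar} to $M$ three times.

\emph{(i) $P$ is a Laurent polynomial.} Fix a basis of $L'$. By the lemma, $P$ is a
Laurent polynomial in each basis element, over the field generated by the others. So its
denominator in lowest terms is a monomial.

\emph{(ii) $\ord P\ge dr|Q|$.} Substitute $1+\tau\theta_l$ for the $l$-th basis element
of $L'$, with new central indeterminates $\tau$ and $\theta_l$. This is an extension of
the field $\Q(L')$, and it turns $\ord$ into the order at $\tau=0$. The entry
$\pi_za_{\lambda\gamma}$ has order $\ord a_{\lambda\gamma}$ for every $z$. So the entries
of $M_a$ have least order $r_j(a)$, and the corresponding leading matrix is
non-singular, by looking again at its first term in $L\times H_j$. It follows that
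$\Delta$ has order $|Q|(r_j(a)-r_j(q))=dr|Q|$ at $\tau=0$. After multiplication by an
element of $L'$, which has order zero, $M$ is polynomial in $\tau$. By the lemma, the
order can only increase from $\Delta$ to $P$.

\emph{(iii) For every $\chi':L'\to\Q$, we have
$\deg_{\chi+\chi'}\Delta\ge\deg_\chi\Delta+\deg_{\chi'}P$.} We may assume $\chi'\ne0$,
and write $L'=\ker\chi'\times u^\Z$ with $\chi'(u)>0$. By the lemma,
$\Delta=\sum_i\Delta_iu^i$ with coefficients free of $u$. Let $i$ be the degree of $P$ in
$u$. Then $\Delta_i$ has the least value for the last reduction, so
$\deg_\chi\Delta_i=\deg_\chi\Delta$. The term $\Delta_iu^i$ gives the inequality.

Now call an index $i$ of the flag \emph{bad} if $|\beta_i(u_i)|<1$. By (i), the exponents
$m_i(P)$ are defined, and by \eqref{eq:P} we have $m_i(P)\le\sum_zm_i(\pi_zF_a)$. By
Lemma \ref{lem:flag}(1),(2) and Proposition \ref{prop:cover}(3), the sum of $m_i(P)$ over
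the bad indices is at most $\eta|Q|t=|Q|/2$. By (ii), the sum over all indices is at
least $dr|Q|$. So the indices which are not bad contribute at least $dr|Q|/2$.

Take $\chi'=\sum_i\pm\beta_i$ at random, and $\chi^+=\chi+\chi'$. Lemma
\ref{lem:flag}(3) gives $\mathbb E\deg_{\chi'}P\ge dr|Q|/4$. By (iii) and Lemma
\ref{lem:mono},
\[
\mathbb E\,D_{j+1}(\rho^+,\chi^+)\ge\mathbb E\,D_j(\rho^+,\chi^+)
\ge D_{j+1}(\rho,\chi)+\frac r4\ge D_j(\rho,\chi)+\frac r4 .
\]
The entries of $\rho^+(e)$ are the products $\lambda(z,e)\lambda'(z',e)$. In the energy,
the cross terms have mean zero, so Proposition \ref{prop:cover}(2) gives
\[
\mathbb E\En(\rho^+,\chi^+)\le\En(\rho,\chi)+\Theta .
\]
Since $r/4-1/8\ge r/8$, some choice of signs satisfies the statement.
\end{proof}

\begin{proposition}\label{prop:orders}
If $0\ne T\in\Lambda_\Gamma$ has size at most $s$, then
\[
\sum_{j<k}r_j(T)\;\le\;R(s):=16\,\Theta\,(s+1)^2 .
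\]
\end{proposition}
\begin{proof}
Write $T=\mathbf uB^{-1}\mathbf v$, with unit vectors $\mathbf u$ and $\mathbf v$. For
the reduction all the way down to $\Q$, the leading matrix of $B$ is $\varepsilon(B)$. So
$B$ is non-singular and $r_j(\Det B)=0$ for all $j$. By the Ore condition, there are
$q\ne0$ and a row $\mathbf w$ over $\Q[\Gamma]$ with $q\mathbf u=\mathbf wB$. In
$\Lambda_\Gamma$ we have $qT=\mathbf w\mathbf v$, so $\mathbf w\mathbf v\ne0$. Hence the
linear matrix
\[
N=\begin{pmatrix}B&\mathbf v\\-\mathbf u&0\end{pmatrix}
\]
is non-singular, with $\Det N=\Det B\cdot q^{-1}\mathbf w\mathbf v$. Thus
$r_j(\Det N)=r_j(T)\ge0$.

Start from the trivial twist of level $0$, whose degree and energy are zero. Apply Lemma
\ref{lem:climb} at each level with $r_j(T)\ge1$. At the other levels keep the twist and
use Lemma \ref{lem:mono}. We reach a twist of level $k$, of energy $\mathcal E$ say, with
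\[
\frac18\sum_{j<k}r_j(T)\le D_k-\frac{\mathcal E}{8\Theta}
\le(s+1)\sqrt{\mathcal E}-\frac{\mathcal E}{8\Theta}\le2\Theta(s+1)^2 .\qedhere
\]
\end{proof}

\subsection{From orders to weights}

Proposition \ref{prop:orders} bounds the number of factors in a leading monomial, but not
their weights. To bound those, we differentiate again. This moves the heaviest factor
into a new copy of the group, at a lower level.

\begin{lemma}\label{lem:diff}
Let $0\ne T\in\Lambda_\Gamma$ have size at most $s$, let $j<k$, and suppose that
$r=r_j(T)\ge1$. There is a non-zero $T'\in\Lambda_{\Gamma\times H_j}$, of size at most
$(n+2)s$, with
\[
\omega_j(T)\le r\,(1+\omega(T')).
\]
\end{lemma}
\begin{proof}
Define three maps $\iota,\delta,d_x:\Lambda_\Gamma\to\Lambda_{\Gamma\times H_j}$. The
first is $a\mapsto a\otimes1$. For the other two, apply the coproduct of
$\Lambda_\Gamma$, and project its second component to $\Lambda_{j+1}$ through the last
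factor. Then map that component to $\Lambda_j$, by the quotient map for $\delta$ and by
$\partial_x$ for $d_x$. The maps $\iota$ and $\delta$ are homomorphisms, and
\[
d_x(ab)=d_x(a)\,\iota(b)+\delta(a)\,d_x(b).
\]
For $\gamma\in\Gamma$ with last coordinate $e$, we have
$d_x\gamma=\gamma\otimes\partial_xe$. For a Lie element $y$ of the last factor, we have
$d_xy=1\otimes\partial_xy$. We shall take $T'=d_xT$ for a suitable $x$.

\emph{Size.} Let $T$ be an entry of $B^{-1}$. Write $B=B_0+\sum_{e\in E}B_e$, where the
last coordinates in $B_0$ are $1$ and those in $B_e$ are $e$. By \eqref{eq:jac},
\[
d_xB=\sum_e\iota(B_e)\,(J^{-1})_{e,x}=W\,(J\otimes I)^{-1}\,W',
\]
where $J$ is read in the new factor, $W$ is the block row $(\iota B_e)_e$, and $W'$ is a
constant matrix. So $d_x(B^{-1})=-(\delta B)^{-1}(d_xB)(\iota B)^{-1}$ is the upper right
block of the inverse of
\[
\begin{pmatrix}\delta B&W&0\\0&J\otimes I&-W'\\0&0&\iota B\end{pmatrix}.
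\]
This matrix is linear for the new last factor, its augmentation is invertible, and its
dimension is at most $(n+2)s$.

\emph{Weight.} Consider a step which precedes the step $H_{j+1}\to H_j$ in the last
factor of $\Gamma$. Its Lie elements $y$ satisfy $d_xy=0$ and $\delta y=\iota y$, so
$d_x(\mu a)=\mu\,d_xa$ for its monomials $\mu$. Hence, if $d_x(\lead a)\ne0$, then
$d_xa\ne0$ and $\lead(d_xa)=d_x(\lead a)$. We may therefore replace $T$ by
$a=T^{[j+1]}\in\Lambda_{j+1}$, provided we find $x$ with $d_xa\ne0$.

Write $a=\sum_\mu\mu\,\widetilde{a_\mu}$, where all monomials that occur have at least
$r$ factors. For $y$ in the basis of $\fa_j$ we still have $\delta y=\iota y$. So no
monomial with fewer than $r-1$ factors occurs in $d_xa$, and a monomial $\mu$ with $r-1$
factors has coefficient
\begin{equation}\label{eq:coef}
\sum_yc_y\,a_{\mu y}\otimes\partial_xy,
\end{equation}
where $c_y\ge1$ is the multiplicity of $y$ in $\mu y$. Choose the least $\mu$ with $r-1$
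factors such that some $a_{\mu y}$ is non-zero. By the injectivity in
\eqref{eq:magnus}, the sum \eqref{eq:coef} is non-zero for some $x$. Fix such an $x$.
Then \eqref{eq:coef} is the leading term of $d_xa$.

The remaining steps in $\Gamma$ apply a linear form to the first component of
\eqref{eq:coef}. So $T'^{[j]}$ is a non-zero, possibly infinite, combination of those
$\partial_xy$ for which $a_{\mu y}\ne0$. It has a component of weight $\omega(T')$, so
one of these $y$ has $\wt y\le1+\omega(T')$. No factor $y'$ of $\mu$ is heavier than $y$,
for otherwise $\mu y/y'$ would contradict the choice of $\mu$. Finally $\nu(a)\le\mu y$,
and both have $r$ factors. Thus
\[
\omega_j(T)=\wt\nu(a)\le\wt(\mu y)\le r\,\wt y\le r\,(1+\omega(T')).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:weights}
If $0\ne T\in\Lambda_\Gamma$ has size at most $s$, and the last factor of $\Gamma$ is
$H_k$, then
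\[
1+\omega(T)\le\big(1+R((n+2)^ks)\big)^k .
\]
\end{corollary}
\begin{proof}
We use induction on $k$, for all $\Gamma$ and $s$ at once. For $k=0$ we have
$\omega(T)=0$. For $k>0$, put $R^*=R((n+2)^ks)$. Each $T'$ given by Lemma \ref{lem:diff}
has a last factor $H_j$ with $j<k$, so $1+\omega(T')\le(1+R^*)^{k-1}$. Summing over $j$
and using Proposition \ref{prop:orders}, we get $\omega(T)\le R^*(1+R^*)^{k-1}$.
\end{proof}

\subsection{Putting it together}

\begin{theorem}\label{thm:main}
Consider a system with $n$ generators, and put $K=16\,n(n+1)^2\,9^n$. If $f\in E$ is
non-trivial in $\exp\widehat\ff$, then $\log f$ does not lie in the closure of
$\ff^{(K+1)}$, and $f$ has depth at most $2^{K^3}$.
\end{theorem}
\begin{proof}
All weights in $\ff^{(k)}$ are at least $2^k$, so there is a largest $k$ such that
$\log f$ lies in the closure of $\ff^{(k)}$. By \eqref{eq:magnus}, $\partial f$ is a
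non-zero cycle in $\Lambda_k^X$.

Let $(g_x)$ be any non-zero cycle in $\Lambda_{j+1}^X$, and let $\mu$ be the least of the
monomials $\nu(g_x)$. The cycle has image zero in $\Lambda_j^X$, so $\mu\ne1$. Taking the
coefficient of $\mu$ in $\sum_xg_x(x-1)=0$ shows that the coefficients of $\mu$ in the
$g_x$ form a non-zero cycle in $\Lambda_j^X$. Apply this $k$ times, starting from
$\partial f$, and choose a coordinate $x$ at which the final vector is non-zero. In that
coordinate, each passage took the leading term. So $T=\partial_xf\in\Lambda_k$ is
non-zero and has $r_j(T)\ge1$ for all $j<k$.

By \eqref{eq:jac}, $T$ has size at most $n$, so Proposition \ref{prop:orders} gives
$k\le R(n)=K$. This is the first claim. For the second,
\begin{align}
\operatorname{depth}f&\le1+\omega(T)\label{eq:c1}\\
&\le\big(1+R((n+2)^Kn)\big)^K\label{eq:c2}\\
&\le\big(2K(n+2)^{2K}\big)^K\label{eq:c3}\\
&\le2^{K^3},\label{eq:c4}
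\end{align}
where \eqref{eq:c1} holds because $\partial_xf$ has a component of weight $\omega(T)$,
\eqref{eq:c2} is Corollary \ref{cor:weights}, \eqref{eq:c3} uses $R(ms)\le m^2R(s)$, and
\eqref{eq:c4} uses $2K\le2^K$, $n+2\le2^{n+1}$ and $2n+3\le K$.
\end{proof}

\section{Epilogue: back to groups and links}\label{sec:epilogue}

It remains to turn presentations into systems. We start with the rational statement.

\begin{corollary}\label{cor:groups}
There is an absolute constant $C$ with the following property. Let $G$ have a
presentation of length $n$, and let $F$ be free of rank $b_1(G)$. If
$\gamma_qG/\gamma_{q+1}G$ and $\gamma_qF/\gamma_{q+1}F$ have the same rank for all
$q\le2^{2^{Cn}}$, then they have the same rank for all $q$. Whether they do can be decided
in triply exponential time.
\end{corollary}
\begin{proof}
If $b_1(G)=0$, all these ranks vanish. Otherwise, let $E$ consist of the given generators
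$g$, a symbol $\bar g$ for each of them, a symbol $o$ for the empty word, and a symbol for
each non-empty prefix of each relator. Then $|E|\le2n+1$. Impose $oo=o$ and $g\bar g=o$,
and express each prefix as the previous prefix times a letter. These relations present the
free group on the given generators. Choose a maximal set of relators $w$ whose exponent
sum vectors are linearly independent, and impose $wo=o$ for each. Choose a set $X$ of
given generators completing these vectors to a rational basis. We obtain a system with
$h=b_1(G)$, in which every remaining relator is an element of $E$.

By Lemma \ref{lem:solve}, for nilpotent $\mathfrak n$, the homomorphisms
$G\to\exp\mathfrak n$ correspond to the maps $X\to\exp\mathfrak n$ whose extension kills
the remaining relators. So the Malcev Lie algebra of $G$ is the quotient of $\widehat\ff$
by the closed ideal generated by their logarithms. Its graded pieces are the spaces
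$(\gamma_qG/\gamma_{q+1}G)\otimes\Q$ \cite[Appendix A]{Quillen}. If all remaining
relators are trivial in $\exp\widehat\ff$, the ranks agree for every $q$. Otherwise they
first differ when $q$ is the least depth of a non-trivial one, and Theorem
\ref{thm:main} bounds this by $\ell=2^{2^{Cn}}$.

For the algorithm, compute the coefficients of all words $w$ of length at most $\ell$ in
all the series $e\in E$. The coefficients of $w$ solve a linear system with matrix
$\varepsilon(J)$, whose right-hand side involves at most $\ell$ products of coefficients
of a proper prefix and the complementary suffix. By induction, their denominators divide
$|w|!\,(\det\varepsilon(J))^{2|w|-1}$, and their absolute values are at most
$(2^{O(n)}\ell)^{2|w|-1}$. So their bit length is polynomial in $\ell$, and the total time
is $(n+1)^{O(\ell)}$.
\end{proof}

\begin{proof}[Proof of the theorem of the introduction]
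Suppose that \eqref{eq:milnor} holds for $q=2^{2^{Cn}}$. Then $H_1(G)$ is free abelian, so
there is a homomorphism $F\to G$ inducing an isomorphism on $H_1$. It maps each
$\gamma_qF/\gamma_{q+1}F$ onto $\gamma_qG/\gamma_{q+1}G$. The source is free abelian, and
the ranks agree by Corollary \ref{cor:groups}. So these maps are isomorphisms, and
\eqref{eq:milnor} holds for all $q$. The same argument shows that \eqref{eq:milnor} holds
for all $q$ exactly when $H_1(G)$ is torsion-free and all the ranks agree. This gives the
algorithm.

For a link, we may discard the components which meet no crossing, since split unknots do
not affect the vanishing of Milnor invariants. The Wirtinger presentation then has at most
$2c$ generators, and $c$ relators of length $4$. The claims follow from
\eqref{eq:milnor}, after multiplying $C$ by $6$.
\end{proof}

Combined with \cite[Theorem F]{IIKM}, this also decides in triply exponential time whether
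a link is concordant to a sublink of a homology boundary link.

We do not know whether the bound is sharp. For groups, Example \ref{ex:fib} shows that one
exponential is necessary. The second one enters only through the constant $3^n$ of Lemma
\ref{lem:short}: for any class of systems where it can be replaced by a polynomial in $n$,
the same proof gives the bound $2^{n^{O(1)}}$.

\end{document}
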